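\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\GST}{{\rm Gstr}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{General Position Stresses by Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a dimension $d$ and a graph $G$ with $m$ edges and at least $d+2$
vertices. Connelly, Gortler and Theran showed that the general position
stress matrices of $G$ form an irreducible real variety of dimension
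$m-\binom{d+1}{2}$ when $G$ is $(d+1)$-connected, and that there are none
otherwise. In this paper we give a short, self-contained proof, by an
induction on real symmetric matrices. It uses neither complexification nor
the theorem of Lov\'asz, Saks and Schrijver on orthogonal representations.
As an application, we obtain general position stresses of every signature,
and with them a new proof that general position orthogonal representations
exist.
\end{abstract}

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%

Stress matrices provide the standard certificates of global and universal
rigidity \cite{energy,global,ght}. A stress matrix of a graph $G$ with $n$
vertices and $m$ edges is a symmetric $n$-by-$n$ matrix $\Omega$ that
vanishes on the non-edges and satisfies $\Omega\one=0$. It is in equilibrium
with a framework when the coordinate vectors of the framework lie in its
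kernel. For a framework that affinely spans $\RR^d$, this bounds the rank of
$\Omega$ by $n-d-1$, and the certificates are matrices that attain the bound.

Connelly, Gortler and Theran \cite{gps} singled out the stress matrices of
rank $n-d-1$ in which any $n-d-1$ columns are independent. Their main theorem
says that the set $\GST$ of these ``general position stresses'' is irreducible
of dimension $m-\binom{d+1}{2}$ if $G$ is $(d+1)$-connected, and is empty if
it is not.

Their proof has several layers. At the bottom is the theorem of Lov\'asz,
Saks and Schrijver \cite{lss,lss2}, which says that a $(d+1)$-connected graph
has a general position orthogonal representation (GOR) in $\RR^{n-d-1}$ and
that its GORs form an irreducible set. Alfakih \cite{alfakih} rescales a GOR
so that its Gram matrix is a stress matrix, and the dimension of the resulting
family is computed in \cite{ghave}. This reaches only the positive
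semidefinite (PSD) stresses. To reach the others, \cite{gps} repeats these
steps over the complex numbers and returns to the real locus using results of
Whitney \cite{whitney}. A more direct argument, based on the rubber band
theorem of \cite{llw}, is given there for graphs that contain a $K_{d+1}$.

The hardest layer is the existence of a GOR. In \cite{lss,lss2}, the vectors
are chosen at random in some vertex order, and a double induction shows that
the null sets of the resulting distribution do not depend on the order.
Gortler and Theran \cite{gt} later removed the probability from this argument.
Their proof keeps the comparison of orderings and the double induction. We are
not aware of a shorter route to the theorem of \cite{gps} than the combination
of these works.

\paragraph{Results and guide to reading}
We prove the whole theorem (Theorem~\ref{thm:main}) from linear algebra and
the fact that a product of non-zero polynomials is non-zero. The only results
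we quote are the textbook properties of dimension listed in
Appendix~\ref{sec:ag}.

The idea is to forget the condition $\Omega\one=0$ for a while, fix the rank,
and delete vertices. Let $U_v$ be the set of matrices that are in general
position away from the vertex $v$. We want the intersection of all the $U_v$.
A matrix in $U_v$ consists of a general position matrix for $G-v$ and some
free entries, so $U_v$ is non-empty and irreducible by induction. If $vw$ is
an edge, the same holds for the larger set $U_{vw}$ of matrices in general
position away from both $v$ and $w$. So $U_v$ and $U_w$ are dense open subsets
of one irreducible set. As $G$ is connected, the $U_v$ have a common point.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:main}
contains the proof. In Section~\ref{sec:psd}, which is not needed for the main
theorem, we deduce that the stresses of each signature are Zariski dense in
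$\GST$. This recovers the PSD theorem of \cite{gps} and the existence of GORs.

Several ingredients come from earlier work. Adding one vertex at a time,
subject to linear conditions from its non-neighbors, is the construction of
\cite{lss}. The observation that adjacent vertices can be added independently,
and its propagation through a connected graph, also go back to \cite{lss}.
Gortler and Theran \cite{gt} had the idea of deriving existence from
irreducibility. The final rescaling is Alfakih's \cite{alfakih}, and it was
used to count dimensions in \cite{ghave}. We make two changes. First, the sets
$U_v$ are defined without a vertex order and are open in one algebraic set, so
there are no orderings to compare. Second, we use the entries of the matrix as
coordinates and never factor it, which treats all signatures at once over
$\RR$.

%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}
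%%%%%%%%%%%%%%%%

\subsection{Graphs and matrices}

Graphs are finite and simple. A graph is \defn{$k$-connected} if it has more
than $k$ vertices and deleting fewer than $k$ of them always leaves a connected
graph. Thus every non-empty graph is $0$-connected. In a $k$-connected graph
all degrees are at least $k$, and deleting $j\le k$ vertices leaves a
$(k-j)$-connected graph. A \defn{non-edge} is a pair of distinct, non-adjacent
vertices, and each of the two is a \defn{non-neighbor} of the other.

All matrices are real. We write $A[S,T]$ for the submatrix of $A$ with rows
$S$ and columns $T$, and $A[S]$ for $A[S,S]$. The all-ones vector is $\one$,
and $\RR^\times=\RR\setminus\{0\}$. We will use the following well-known fact.

\begin{lemma}\label{lem:principal}
Let $A$ be a symmetric matrix of rank at most $D$, indexed by $V$, and let
$S\subseteq V$ have size $D$. Then $A[S]$ is non-singular if and only if the
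columns indexed by $S$ are independent. In this case they are a basis of the
column space, and the rows indexed by $S$ are a basis of the row space.
\end{lemma}
\begin{proof}
If the columns are independent, they are a basis by the rank bound, and so are
the rows by symmetry. Then $A=A[V,S]\,Y$ for some $Y$, so $A[S,V]=A[S]\,Y$. The
left side has rank $D$, so $A[S]$ is non-singular. The converse is clear.
\end{proof}

\subsection{Patches}

A \defn{Zariski open} subset of $P\subseteq\RR^a$ is what remains of $P$ after
removing an algebraic set. By summing squares, it can be written as
$\{x\in P: f(x)\ne0\}$ for one polynomial $f$. A map on $P$ is \defn{regular}
if its coordinates are quotients of polynomials whose denominators have no zero
on $P$. Regular maps are continuous in both the Zariski and the standard
topology. An \defn{isomorphism}, written $\cong$, is a regular bijection with a
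regular inverse.

\begin{definition}
An \defn{$N$-patch} is a set isomorphic to a non-empty Zariski open subset of
$\RR^N$.
\end{definition}

\begin{lemma}\label{lem:patch}
Let $P$ be an $N$-patch. Then $P\times\RR^j$ is an $(N+j)$-patch. The
intersection of finitely many non-empty Zariski open subsets of $P$ is an
$N$-patch, and in particular is non-empty.
\end{lemma}
\begin{proof}
We may assume that $P=\{f\ne0\}\subseteq\RR^N$. The first claim is then clear.
The intersection in the second is $\{ff_1\cdots f_r\ne0\}$, where each factor
is a non-zero polynomial.
\end{proof}

%%%%%%%%%%%%%%%%
\section{General position stresses}\label{sec:main}
%%%%%%%%%%%%%%%%

\begin{definition}
Let $d\ge0$, let $G$ be a graph with $n\ge d+2$ vertices, and put $D=n-d-1$.
A \defn{general position stress} of $G$ is a symmetric $n$-by-$n$ matrix
$\Omega$ of rank $D$ such that $\Omega$ vanishes on the non-edges,
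$\Omega\one=0$, and any $D$ columns of $\Omega$ are linearly independent. The
set of these matrices is \defn{$\GST$}.
\end{definition}

Here is the statement we will prove. It is \cite[Theorem 4.2]{gps}.

\begin{theorem}\label{thm:main}
Let $G$ have $n\ge d+2$ vertices and $m$ edges. If $G$ is $(d+1)$-connected,
then $\GST$ is an irreducible real quasi-projective variety of dimension
$m-\binom{d+1}{2}$. Otherwise $\GST$ is empty.
\end{theorem}

We first study the larger set obtained by dropping the condition
$\Omega\one=0$, since it behaves well under vertex deletion. A diagonal
rescaling restores the condition at the end.

\subsection{General position matrices}

The rank $D\ge1$ stays fixed from now on, while the graph varies.

\begin{definition}
Let $H=(V,E)$ be a graph with at least $D$ vertices. Let \defn{$X(H)$} be the
algebraic set of symmetric matrices, indexed by $V$, that have rank at most $D$
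and vanish on the non-edges of $H$. For $K\subseteq V$ with
$|V\setminus K|\ge D$, let
\[
  U_K=\{A\in X(H):\ \det A[S]\ne0\ \text{ for all }
        S\subseteq V\setminus K\text{ with }|S|=D\}.
\]
We abbreviate $U_{\{v\}}$ and $U_{\{v,w\}}$ to $U_v$ and $U_{vw}$. The set of
\defn{general position matrices} of $H$ is $M(H)=U_\emptyset$.
\end{definition}

Each $U_K$ is Zariski open in $X(H)$, and it grows with $K$. A matrix
$A\in X(H)$ lies in $U_K$ exactly when $A[V\setminus K]\in M(H-K)$. For
$D=n-d-1$, Lemma~\ref{lem:principal} gives
\begin{equation}\label{eq:gstr}
  \GST=\{\Omega\in M(G):\ \Omega\one=0\}.
\end{equation}

The necessity of connectivity is easy.

\begin{lemma}\label{lem:empty}
Let $H$ have $D+k$ vertices, where $k\ge1$. If $H$ is not $k$-connected, then
$M(H)$ is empty.
\end{lemma}
\begin{proof}
Some set of at least $D+1$ vertices induces a disconnected subgraph. So there
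are disjoint non-empty sets $V_1$ and $V_2$, with no edge between them, such
that $|V_1|+|V_2|=D+1$. For $A\in X(H)$, the rank bound gives
\[
  \det A[V_1]\cdot\det A[V_2]=\det A[V_1\cup V_2]=0.
\]
Say that $A[V_1]$ is singular. Deleting one vertex of $V_2$ from $V_1\cup V_2$
leaves a set $S$ of size $D$ for which $A[S]$ is block diagonal with a singular
block. Hence $A\notin M(H)$.
\end{proof}

\subsection{Putting back a clique}

The next lemma will be applied to a single vertex and to the two ends of an
edge.

\begin{lemma}\label{lem:clique}
Let $H$ be $k$-connected with $D+k$ vertices, and let $K$ be a clique of at
most $k$ vertices. Then
\[
  U_K\cong M(H-K)\times\RR^j,
  \qquad\text{where}\qquad j=\sum_{v\in K}(\deg v-k+1).
\]
\end{lemma}
\begin{proof}
Put $W=V\setminus K$, so that $|W|\ge D$. A vertex $v\in K$ has
$D+k-1-\deg v<D$ non-neighbors, and they all lie in $W$ because $K$ is a
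clique. Choose a set $S_v\subseteq W$ of size $D$ that contains them. Let
$C_v\subseteq\RR^{S_v}$ be the space of vectors that vanish at the
non-neighbors of $v$. Its dimension is $\deg v-k+1$. We claim that the
coordinate projection
\[
  \phi:U_K\to M(H-K)\times\prod_{v\in K}C_v,\qquad
  \phi(A)=\bigl(A[W],\,(A[S_v,v])_{v\in K}\bigr),
\]
is an isomorphism.

Given $(B,(c_v))$ in the target, let $Y$ be the $W$-by-$K$ matrix whose column
$v$ equals $B[S_v]^{-1}c_v$ on $S_v$ and is zero elsewhere. Set
\begin{equation}\label{eq:extend}
  A=\begin{pmatrix}I&Y\end{pmatrix}^t B\begin{pmatrix}I&Y\end{pmatrix}
   =\begin{pmatrix}B&BY\\ Y^tB&Y^tBY\end{pmatrix}.
\end{equation}
This matrix is symmetric of rank $D$, with $A[W]=B$ and $A[S_v,v]=c_v$. Every
non-edge of $H$ lies inside $W$ or joins some $v\in K$ to $S_v$, so $A$
vanishes on the non-edges. Thus $A\in U_K$ and $\phi(A)=(B,(c_v))$. By Cramer's
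rule, $A$ is a regular function of $(B,(c_v))$.

It remains to see that any $A'\in U_K$ with $\phi(A')=(B,(c_v))$ equals $A$. By
Lemma~\ref{lem:principal}, column $v$ of $A'$ is a combination of the columns
indexed by $S_v$. Looking at the rows in $S_v$ shows that the coefficient
vector is $B[S_v]^{-1}c_v$. Hence $A'[V,K]=A'[V,W]\,Y$. The rows in $W$ now
give $A'[W,K]=BY$. By symmetry $A'[K,W]=Y^tB$, and so the rows in $K$ give
$A'[K]=Y^tBY$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:M}
Let $H=(V,E)$ be $k$-connected with $D+k$ vertices, where $k\ge0$. Then $M(H)$
is an $N$-patch, for $N=|V|+|E|-\binom{k+1}{2}$.
\end{proposition}
\begin{proof}
We use induction on $k$. If $k=0$, the rank bound is vacuous and $X(H)$ is a
linear space of dimension $|V|+|E|$. Its Zariski open subset $M(H)$ contains
the identity matrix, so we are done.

Let $k\ge1$. For each vertex $v$, the graph $H-v$ is $(k-1)$-connected. By
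induction and Lemmas~\ref{lem:clique} and~\ref{lem:patch}, the set $U_v$ is an
$N$-patch, since
\[
  (|V|-1)+(|E|-\deg v)-\binom k2+(\deg v-k+1)=N.
\]
Every set of $D$ vertices misses some vertex, so
\[
  M(H)=\bigcap_{v\in V}U_v.
\]
This is a Zariski open subset of each $U_v$. By Lemma~\ref{lem:patch}, we only
have to show that it is non-empty.

If $k=1$, take the Laplacian matrix of the connected graph $H$. Its kernel is
spanned by $\one$, so it has rank $D$ and any $D$ of its $D+1$ columns are
independent. It lies in $M(H)$ by Lemma~\ref{lem:principal}.

If $k\ge2$, let $T\subseteq V$ be a maximal non-empty set for which
$O=\bigcap_{u\in T}U_u$ is non-empty. Suppose that $T\ne V$. As $H$ is
connected, there is an edge $vw$ with $v\in T$ and $w\notin T$. The graph
$H-v-w$ is $(k-2)$-connected, so $U_{vw}$ is a patch, again by induction and
Lemmas~\ref{lem:clique} and~\ref{lem:patch}. Now
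\[
  O\subseteq U_v\subseteq U_{vw}\qquad\text{and}\qquad U_w\subseteq U_{vw},
\]
so $O$ and $U_w$ are non-empty Zariski open subsets of one patch. They meet by
Lemma~\ref{lem:patch}, contradicting the maximality of $T$. Hence $T=V$ and
$M(H)=O$ is non-empty.
\end{proof}

\subsection{Finishing the proof}

We return to $G$, with $D=n-d-1$ and $k=d+1$, and rescale by a kernel vector as
in \cite{alfakih}.

\begin{lemma}\label{lem:center}
If $G$ is $(d+1)$-connected, then $\GST\times(\RR^\times)^n$ is an
$\bigl(n+m-\binom{d+1}{2}\bigr)$-patch.
\end{lemma}
\begin{proof}
Let $Z=\{(A,z)\in M(G)\times\RR^n: Az=0\}$. Take any set $R$ of $d+1$ vertices,
and let $S$ be its complement. For $A\in M(G)$, the rows indexed by $S$ span
the row space, so $Az=0$ is equivalent to
\[
  z_S=-A[S]^{-1}A[S,R]\,z_R.
\]
Thus $(A,z)\mapsto(A,z_R)$ is an isomorphism $Z\cong M(G)\times\RR^{d+1}$. By
Proposition~\ref{prop:M}, $Z$ is an $N$-patch, where
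\[
  N=n+m-\binom{d+2}{2}+(d+1)=n+m-\binom{d+1}{2}.
\]
Any vertex $i$ can be put in $R$, so each of the Zariski open subsets
$\{z_i\ne0\}$ of $Z$ is non-empty. Their intersection $Z^\times$ is an
$N$-patch by Lemma~\ref{lem:patch}.

For $z\in(\RR^\times)^n$, let $\Delta_z$ be the diagonal matrix with diagonal
$z$. The map $A\mapsto\Delta_zA\Delta_z$ preserves symmetry, rank, zero entries
and the non-vanishing of minors, so it is a bijection of $M(G)$. Moreover,
$\Delta_zA\Delta_z\one=\Delta_zAz$ vanishes exactly when $Az$ does. By
\eqref{eq:gstr}, the map
\[
  Z^\times\to\GST\times(\RR^\times)^n,\qquad
  (A,z)\mapsto(\Delta_zA\Delta_z,\,z),
\]
is an isomorphism, with inverse
$(\Omega,z)\mapsto(\Delta_z^{-1}\Omega\Delta_z^{-1},z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:gstr}, $\GST$ is Zariski open in the algebraic set
$\{\Omega\in X(G):\Omega\one=0\}$, so it is quasi-projective. If $G$ is not
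$(d+1)$-connected, it is empty by Lemma~\ref{lem:empty}.

Suppose that $G$ is $(d+1)$-connected. By Lemma~\ref{lem:center}, $\GST$ is
non-empty. Two disjoint non-empty Zariski open subsets of $\GST$ would give two
such subsets of the patch $\GST\times(\RR^\times)^n$, contrary to
Lemma~\ref{lem:patch}. So $\GST$ is irreducible. Finally, taking dimensions in
Lemma~\ref{lem:center} gives $\dim\GST+n=n+m-\binom{d+1}{2}$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{PSD stresses and other signatures}\label{sec:psd}
%%%%%%%%%%%%%%%%

In \cite{gps} the PSD case is a step toward the general one. Here it is a
consequence. A symmetric matrix has \defn{signature} $(r,s)$ if it has $r$
positive and $s$ negative eigenvalues.

\begin{corollary}\label{cor:signature}
Let $G$ be $(d+1)$-connected, and let $r,s\ge0$ satisfy $r+s=n-d-1$. The
general position stresses of signature $(r,s)$ form a Zariski dense subset of
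$\GST$. This subset is an irreducible semi-algebraic set of dimension
$m-\binom{d+1}{2}$.
\end{corollary}
\begin{proof}
We use two observations. The signature is locally constant on symmetric
matrices of a fixed rank. Also, a non-zero polynomial cannot vanish on a ball,
so a non-empty standard-topology open subset of a patch meets every non-empty
Zariski open subset.

We first show that, for $H$ as in Proposition~\ref{prop:M}, some matrix in
$M(H)$ has signature $(r,s)$. For $k=0$, take a diagonal matrix. For $k\ge1$,
pick a vertex $v$ and, by induction, a matrix $B\in M(H-v)$ of this signature.
Any extension \eqref{eq:extend} of $B$ has the same signature. So the matrices
of signature $(r,s)$ form a non-empty standard-topology open subset of the
patch $U_v$, and this subset meets $M(H)$.

In the same way, the pairs $(A,z)\in Z$ in which $A$ has signature $(r,s)$ meet
$Z^\times$. Rescaling preserves the signature. Hence the semi-algebraic set
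$\Sigma$ of general position stresses of signature $(r,s)$ is non-empty, and
$\Sigma\times(\RR^\times)^n$ is open, in the standard topology, in the patch
$\GST\times(\RR^\times)^n$. It therefore has full dimension and is Zariski
dense. So $\Sigma$ has the same dimension and the same Zariski closure as
$\GST$.
\end{proof}

The case $s=0$, together with Lemma~\ref{lem:empty}, is
\cite[Theorem 3.2]{gps}. A PSD general position stress factors as $F^tF$, where
$F$ is $(n-d-1)$-by-$n$. Any $n-d-1$ columns of $F$ are independent, and the
columns of non-adjacent vertices are orthogonal. These columns are a GOR of
$G$, so we have also reproved the existence theorem of \cite{lss,lss2}.

\appendix

%%%%%%%%%%%%%%%%
\section{Algebraic geometry background}\label{sec:ag}
%%%%%%%%%%%%%%%%

Our terminology agrees with \cite{gps}. A real \defn{quasi-projective variety}
is a Zariski open subset of a real algebraic set. A non-empty semi-algebraic
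set is \defn{irreducible} if its Zariski closure is not a union of two proper
algebraic subsets. Taking complements, this says that any two of its non-empty
Zariski open subsets meet.

We use three standard properties of the dimension of non-empty semi-algebraic
sets \cite[Section 2.8]{bcr}. An open subset of $\RR^N$ has dimension $N$.
Dimension is preserved by semi-algebraic bijections, and hence by isomorphisms.
The dimension of a product is the sum of the dimensions of its factors. In
particular, an $N$-patch has dimension $N$.

\end{document}
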